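\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\g{\gamma}
\def\G{\Gamma}
\def\s{\sigma}
\def\th{\theta}
\def\k{\kappa}
\def\inv{^{-1}}
\def\br{\breve}
\def\brF{\breve F}
\def\brG{\breve G}
\def\brW{\breve W}
\def\brI{\breve I}
\def\brK{\breve K}
\def\brM{\breve M}
\def\sA{\mathscr A}
\def\sB{\mathscr B}
\def\bsA{\breve{\mathscr A}}
\def\bsB{\breve{\mathscr B}}
\def\fka{\mathfrak a}
\def\bfka{\breve{\mathfrak a}}
\def\bG{\mathbf G}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\begin{document}

\title{Newton strata and axes in the Bruhat--Tits building}
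\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Nie identified the Newton strata of a reductive $p$-adic group with the sets of rational points of certain Frobenius-twisted conjugacy classes. We give a short proof of their theorem, and of its twisted form, using the axis of an element in the Bruhat--Tits building.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be the group of rational points of a connected reductive group $\bG$ over a nonarchimedean local field $F$. Write $\brF$ for the completed maximal unramified extension of $F$ and $\s$ for its Frobenius, so that $G$ is the group of $\s$-fixed points in $\brG=\bG(\brF)$.

Kottwitz \cite{Ko} classified the $\s$-conjugacy classes of $\brG$, and He \cite{He14} matched them with the straight $\s$-conjugacy classes of the Iwahori--Weyl group $\brW$ of $\brG$. In his work on cocenters, He \cite{He18} partitioned $G$ into Newton strata $G(\nu)$. They are indexed by the set $W\sslash W$ of straight conjugacy classes in the Iwahori--Weyl group $W$ of $G$, and are built from the Iwahori double cosets of minimal length elements.

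He and Nie \cite{HN} related the two constructions. Let $\brG_1\subset\brG$ be generated by the parahoric subgroups, and let $\brW_a\subset \brW$ be the affine Weyl group. For $\br\nu$ in the set $\brW\sslash_\s\brW_a$ of straight $\brW_a$-orbits under $\s$-conjugation, let $[\br\nu]^\flat\subset\brG$ be the $\brG_1$-orbit, under $\s$-conjugation, of a lift of a straight element of $\br\nu$. Their results are the following.

\begin{theoremA}[Theorem \ref{inject}]
The inclusion $W\subset\brW$ gives an injective map $i: W\sslash W\to\brW\sslash_\s\brW_a$.
\end{theoremA}

\begin{theoremA}[Theorem \ref{frob}]
For every $\nu\in W\sslash W$, $$G(\nu)=G\cap[i(\nu)]^\flat.$$
\end{theoremA}

They also treat conjugation twisted by an automorphism or a Frobenius morphism $\th$. We work in that generality throughout; the twisted form of Theorem B is Theorem \ref{main}.

The proof in \cite{HN} compares two decompositions: the Newton decomposition of $G$ from \cite{He18}, and a decomposition of $\brG$ obtained by the methods of \cite{He14} and \cite{GHKR}. These rest on the theory of minimal length elements in affine Weyl groups \cite{HN14}, in particular on the reduction of any element to one of minimal length and on the cyclic shift theorem for straight elements.

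The proof below uses none of these results. An element of $G$ translates a line in the building, or fixes a point. Moving that line into the standard apartment writes the element as $k\dot x$, where $x$ is straight and $k$ lies in a parahoric subgroup of a Levi subgroup. One application of Lang's theorem removes $k$; for general $\th$, Steinberg's theorem moves $k$ into an Iwahori subgroup. The Newton point is the asymptotic translation vector, which is the same over $F$ and over $\brF$, and a count of walls computes it on each Newton stratum. Besides Bruhat--Tits theory and the theorems of Lang and Steinberg, we quote only the Geck--Pfeiffer theorem on \emph{finite} Coxeter groups. The Newton decomposition comes out as a corollary.

Several of the ideas have appeared before. Straight elements are produced from axes in \cite[\S 2]{HN14} and \cite{Ma} for Coxeter groups, and in \cite{BPR} for automorphisms of buildings. Cornut and Nicole \cite{CN} relate the Newton point of an isocrystal to the action of its Frobenius on the building. Powers of double cosets are used to separate Newton strata in \cite[\S 2]{He18}. Our condition $\fka\preceq w\fka$ is a variant of the $P$-alcove condition of \cite{GHKR}; see also \cite{Ni}. Finally, we keep two elementary arguments from \cite{HN} and give them in full: the lattice argument in Lemma \ref{conj} and the chamber argument in Lemma \ref{compare} (2).

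\section{The groups and their buildings}

\subsection{Notation}
Choose a maximal $F$-split torus, and a maximal $\brF$-split $F$-torus containing it. They give apartments $\sA=\bsA^\s$ and $\bsA$ in the \emph{reduced} buildings $\sB=\bsB^\s$ and $\bsB$. Let $V\subset\br V$ be the vector spaces of translations of these apartments. We give $\bsB$ a metric invariant under all its automorphisms. Fix alcoves $\fka=\bfka^\s$ and $\bfka$ in these apartments, with Iwahori subgroups $I\subset\brI$.

The Iwahori--Weyl group of $\brG$ is $\brW=\br N/\br T_1=\brW_a\rtimes\br\Omega$, where $\br N$ is the stabilizer of $\bsA$, $\br T_1=\br N\cap\brI$, and $\br\Omega$ is the stabilizer of $\bfka$. Taking $\s$-fixed points gives $W=W_a\rtimes\Omega$ \cite{Ri}. We write $\dot w$ for a lift of $w$ to $\br N$, chosen in $G$ if $w\in W$. The linear parts of $W_a$ and $\brW_a$ form the finite Weyl groups $W_0$ and $\brW_0$. Let $\k:\brG\to\brG/\brG_1=\br\Omega$ be the projection. Its target is abelian, and $\k(G)=\Omega$. Put $G_1=G\cap\brG_1$.

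We use the following standard facts \cite{BT, Ti}. Facts (B1) and (B2) hold over $\brF$ as well.

\smallskip
(B1) We have $G=\sqcup_{w\in W}IwI$. For a simple reflection $s$, the product $IwI\cdot IsI$ is $IwsI$ if $ws>w$, and is $IwsI\cup IwI$ otherwise. The same holds with $s$ on the left.

(B2) Any two points of $\sB$ lie in a $G_1$-translate of $\sA$. If $g\in G_1$ maps a subset of $\sA$ into $\sA$, then it agrees on that subset with an element of $W_a$. The stabilizer of a point in $G_1$ is the parahoric subgroup of that point.

(B3) The walls of $\sA$ are the nonempty intersections of $\sA$ with walls of $\bsA$.

(B4) Let $v\in V$ be rational and let $\brM\subset\brG$ be the Levi subgroup centralizing $v$. It is the fixer of the two points at infinity $\pm v$, and its walls are the walls of $\bsA$ parallel to $v$. The parahoric subgroup of $q\in\bsA$ meets $\brM$ in the parahoric subgroup of $\brM$ attached to the $\brM$-facet of $q$ \cite[Lemma 4.1.1]{HR}.
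\smallskip

All points of $L=p+\BR v\subset\sA$ lie in one $\brM$-facet. So, by (B2) and (B4), the pointwise fixer of $L$ in $\brG_1$ is the parahoric subgroup of $\brM$ attached to that facet.

\subsection{The twist}
Let $\th:\brG\to\brG$ be an algebraic automorphism or a Frobenius morphism. As in \cite{HN}, we assume that $\th$ commutes with $\s$, preserves $\brI$, and has finite order on $\brW=\brI\backslash\brG/\brI$. It acts on $\bsB$ and on $\sB$. The case $\th=\s$ gives ordinary conjugation on $G$.

We may suppose that $\th\bsA=\bsA$. Indeed, $\th\bsA=h\bsA$ with $h\in\brI$ and $h\inv\s(h)\in\br T_1$, and by Lang's theorem for $\br T_1$ we can take $h\in I$. Replacing $\th$ by $\mathrm{Int}(h)\inv\circ\th$ only translates the subsets of $G$ and $\brG$ considered below by $h$.

We identify $g\in\brG$ with $g\th\in\brG\rtimes\langle\th\rangle$, where $\langle\th\rangle$ is infinite cyclic, and do the same for $G$, $W$ and $\brW$. Twisted conjugation then becomes ordinary conjugation on the cosets $\brG\th$, $G\th$, $W\th$ and $\brW\th$. Put $\k(g\th)=\k(g)$.

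The length $\ell(w)$ of $w\in W\rtimes\langle\th\rangle$ is the number of walls separating $\fka$ from $w\fka$. We call $w\in W\th$ \emph{minimal} if no $W$-conjugate of it is shorter, and \emph{straight} if $\ell(w^n)=n\ell(w)$ for all $n\ge0$. For a $\th$-stable subgroup $\G\subset\Omega$, put $W(\G)=W_a\rtimes\G$, and let $W\sslash_\th W(\G)$ be the set of $W(\G)$-conjugacy classes in $W\th$ containing a straight element. The same notation applies to $\brW$.

\subsection{Two classical theorems}
The first is due to Geck--Pfeiffer \cite{GP} and Geck--Kim--Pfeiffer \cite{GKP}; a case-free proof is in \cite[Theorem 3.1]{HN12}.

\begin{theorem}\label{GP}
Let $(W_J,J)$ be a finite Coxeter system and $\phi$ an automorphism of it. Every $u\in W_J$ can be brought to an element of minimal length in its $\phi$-conjugacy class by moves $u\mapsto su\phi(s)$ with $s\in J$, none of which increases the length.
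\end{theorem}

The second is due to Steinberg and Lang; see \cite[Theorems 7.2 and 10.1]{St}.

\begin{theorem}\label{LS}
A surjective endomorphism $\phi$ of a connected linear algebraic group over an algebraically closed field stabilizes a Borel subgroup. If $d\phi=0$, then $h\mapsto h\phi(h)\inv$ is surjective.
\end{theorem}

\section{Axes and straight elements}

Everything in this section applies to $\brW$ and $\bsA$ as well as to $W$ and $\sA$.

\subsection{Counting walls}
Let $w\in W\th$. Some power $w^n$ acts on $\sA$ as a translation, say by $nv$. The vector $v=v_w$ does not depend on $n$ and is fixed by the linear part of $w$. There is a point $p$ with $wp=p+v$, for instance the barycenter of $q,wq,\dots,w^{n-1}q$ for any $q$. We call $L=p+\BR v$ an \emph{axis} of $w$. If $v=0$, then $L$ is a point and every wall counts as parallel to $v$.

The reflections in the walls containing $L$ generate a finite group $W_L$, which $w$ normalizes. Moving $p$ along $L$, we take it to be \emph{regular}, meaning that every wall through $p$ contains $L$. Then $wp$ is regular too. Each chamber of $W_L$ contains exactly one alcove whose closure contains $p$, and $W_L$ permutes these alcoves transitively.

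A wall that separates an alcove $A$ from an alcove $B$ and is not parallel to $v$ is \emph{positive} if $v$ points to the side of $B$, and \emph{negative} otherwise. Write $A\preceq B$ if every wall separating $A$ from $B$ is positive or contains $L$. This relation is transitive, and it is invariant under $w$ and $W_L$.

\begin{lemma}\label{walls}
Let $c$ be the number of walls separating $p$ from $p+v$, and let $d_L(A)$ be the number of walls that contain $L$ and separate $A$ from $wA$.

(1) If $w$ is minimal, then $\fka\preceq w\fka$.

(2) If $p\in\bar\fka$, then $\fka\preceq w\fka$, $\ell(w)=c+d_L(\fka)$, and some $W_L$-conjugate of $w$ is minimal.

(3) The element $w$ is straight if and only if all walls separating $\fka$ from $w\fka$ are positive.
\end{lemma}

\begin{proof}
Let $e(A,B)$ be the number of positive walls minus the number of negative walls separating $A$ from $B$. Then $e(A,C)=e(A,B)+e(B,C)$ and $e(wA,wB)=e(A,B)$. Hence $e(A,wA)$ does not depend on $A$.

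Suppose $p\in\bar A$. A wall not containing $L$ misses $p$ and $p+v$, so it separates $A$ from $wA$ exactly when it separates these two points, and then it is positive. Thus $A\preceq wA$ and $e(A,wA)=c$.

Let $d(A)$ be the number of all walls separating $A$ from $wA$. Since $e(A,wA)=c$ for every alcove $A$, we get
\[\tag{a} d(A)\ge c+d_L(A),\quad\text{with equality if and only if } A\preceq wA.\]
Let $A'$ be the alcove in the $W_L$-chamber of $A$ whose closure contains $p$. Then $d(A')=c+d_L(A')=c+d_L(A)\le d(A)$. So $d$ attains its minimum at an alcove whose closure contains $p$, and equality holds in (a) wherever $d$ is minimal. As $d(z\fka)=\ell(z\inv wz)$ for $z\in W$, this proves (1) and (2).

Finally, $nc=e(\fka,w^n\fka)\le\ell(w^n)\le n\ell(w)$, and the first inequality is an equality when $w^n$ acts as a translation. So $w$ is straight if and only if $\ell(w)=c=e(\fka,w\fka)$. This is (3).
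\end{proof}

\subsection{Conjugacy of straight elements}
The next lemma is a form of \cite[Theorem 3.3]{HN14} and \cite[Theorem 2.2]{HN} that also keeps track of the conjugating element.

\begin{lemma}\label{conj}
Let $x,y\in W\th$ be straight, with $y\in W_ax$ and $v_y\in W_0v_x$. Then $x=zyz\inv$ for some $z\in W_a$ such that no wall parallel to $v_x$ separates $\fka$ from $z\fka$.
\end{lemma}

\begin{proof}
Put $v=v_x$. Write $W_a=Q\rtimes W_0$, with $Q$ a coroot lattice, and choose simple coroots for which $v$ is dominant. Let $W_{0,v}$ be the stabilizer of $v$ in $W_0$, and let $W_v$ be generated by the reflections in the walls parallel to $v$. The group $\Lambda=(Q\rtimes W_{0,v})/W_v$ is free abelian on the simple coroots not orthogonal to $v$. Conjugation by $x$ permutes this basis. Indeed, the linear part of $x$ fixes $v$, so it preserves the set of simple coroots after composition with an element of $W_{0,v}$, and $W_{0,v}$ acts trivially on $\Lambda$.

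Choose $z\in W_a$ such that $y'=zyz\inv$ has $v_{y'}=v$. Then $y'=ax$ with $a\in Q\rtimes W_{0,v}$. For $n$ sufficiently divisible, $y'^nx^{-n}\in W_a$ acts trivially on $\sA$, so it equals $1$. Thus the image $\bar a\in\Lambda$ of $a$ satisfies $(1+x+\cdots+x^{n-1})\bar a=0$. So the coordinates of $\bar a$ sum to zero on each $x$-orbit in the basis, and $\bar a=(x-1)\bar\mu$ for some $\mu\in Q$. Replacing $z$ by $t^\mu z$, we get $y'\in W_vx$.

Now multiply $z$ on the left by an element of $W_v$, so that $z\fka$ and $\fka$ lie in the same chamber of $W_v$. We still have $y'\in W_vx$. By Lemma \ref{walls} (3), both $x$ and $y'$ stabilize this chamber. Since $W_v$ acts freely on its chambers, $y'=x$.
\end{proof}

\section{The action of $G\th$ on the building}

\subsection{The asymptotic translation vector}\label{vector}
For $q,q'\in\bsB$, let $\mathbf d(q,q')\in\br V/\brW_0$ be the usual vector distance: the orbit of $gq'-gq$, where $g\in\brG$ moves both points into $\bsA$. It is $\brG$-invariant. It is also $1$-Lipschitz in each variable, because retractions onto $\bsA$ do not increase distances. For $\g\in\brG\th$ put
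$$\mathbf v(\g)=\lim_{n\to\infty}\tfrac1n\,\mathbf d(o,\g^no),$$
when the limit exists. Neither its existence nor its value depends on $o\in\bsB$. Hence $\mathbf v$ is invariant under conjugation by $\brG$.

\begin{proposition}\label{powers}
(1) If $y\in\brW\th$ is straight, then $\mathbf v=\brW_0v_y$ on $\brI y\brI$.

(2) If $w\in W\th$ is minimal, then $\mathbf v=\brW_0v_w$ on $IwI$.
\end{proposition}

\begin{proof}
Take $o\in\fka$, so that $\brI$ fixes $o$. Part (1) follows from $(\brI y\brI)^n=\brI y^n\brI$. For (2), let $L$ be an axis of $w$. The points of $W_Lw^no$ stay at bounded distance from $o+nv_w$, so it is enough to prove that $(IwI)^n\subset IW_Lw^nI$.

Take a reduced expression $w=s_1\cdots s_r\tau$ with $\ell(\tau)=0$. Put $s_{j+r}=\tau s_j\tau\inv$ and $z_j=s_1\cdots s_j$. Then $(IwI)^n=Is_1I\cdots Is_{nr}I\dot\tau^n$ and $w^n=z_{nr}\tau^n$. By Lemma \ref{walls} (1), $z_j\fka\preceq z_{j+1}\fka$ for $j<r$. This extends to all $j$, since $z_{j+r}\fka=wz_j\fka$. We show by induction on $j$ that
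\[\tag{a} \text{if } IzI\subset Is_1I\cdots Is_jI,\text{ then } z\in W_Lz_j\text{ and }\fka\preceq z\fka.\]
Let $z$ satisfy the conclusion for $j$, and put $s=s_{j+1}$. Then $\fka\preceq z\fka\preceq zs\fka$, so $zs$ satisfies the conclusion for $j+1$. By (B1), the only other double coset that can occur in $IzI\cdot IsI$ is $IzI$. It occurs only if the wall $H$ between $z\fka$ and $zs\fka$ also separates $\fka$ from $z\fka$. In that case the two steps of $\fka\preceq z\fka\preceq zs\fka$ cross $H$ in opposite directions, so $H$ contains $L$. Hence $z\in W_Lzs=W_Lz_{j+1}$. This proves (a), and $j=nr$ gives the required inclusion.
\end{proof}

\subsection{A normal form}

\begin{proposition}\label{normal}
Every $\g\in G\th$ is $G_1$-conjugate to an element $k\dot x$, where $x\in W\th$ is straight, $x$ has an axis $L$ with a regular point $p\in\bar\fka$, and $k\in G_1$ fixes $L$ pointwise. In particular, $\mathbf v(\g)$ exists and equals $\brW_0v_x$.
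\end{proposition}

\begin{proof}
Let $h\in G_1$ and $h\inv\g h\in IwI$. For $q\in\bar\fka$, the element $\g$ moves $hq$ by the distance $|wq-q|$. All such $w$ lie in one $W_a$-coset, and only finitely many elements of this coset move some point of the compact set $\bar\fka$ by less than a given bound. So the displacement function of $\g$ attains its minimum on $\sB$. Since $\sB$ is a CAT(0) space, $\g$ fixes a point or translates a geodesic line \cite[II.6.8]{BH}. Call this point or line $L$.

By (B2), each segment of $L$ centered at a given point can be moved into $\sA$ by an element of $G_1$ that sends the center into $\bar\fka$. These elements lie in a compact set, and a limit of them moves all of $L$ into $\sA$. So, after conjugating by $G_1$, we may assume that $L\subset\sA$ and that $\bar\fka$ contains a regular point $p$ of $L$.

Write $\g=g\dot\tau$ with $g\in G_1$ and $\tau\in\Omega\th$. Applying (B2) to $g$ and the subset $\tau L$, we find $x\in W_a\tau$ that agrees with $\g$ on $L$. Then $L$ is an axis of $x$. Multiply $x$ by an element of $W_L$ so that it stabilizes the $W_L$-chamber of $\fka$. By Lemma \ref{walls} (2) and (3), $x$ is now straight, and $k=\g\dot x\inv\in G_1$ fixes $L$. For the last assertion, take $o=p$.
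\end{proof}

The next proof applies the Deligne--Lusztig reduction, as in \cite[\S 2]{He18}, but only inside the finite group $W_L$.

\begin{corollary}\label{cover}
Every $\g\in G\th$ is $G$-conjugate into $IwI$ for some minimal $w\in W\th$.
\end{corollary}

\begin{proof}
Take $\g=k\dot x$ as above, and let $J$ be the set of simple reflections fixing $p$. Then $W_L=W_J$. As $x$ stabilizes the $W_L$-chamber of $\fka$, we have $xJx\inv=J$, and $\ell(ux)=\ell(u)+c$ for $u\in W_J$ by Lemma \ref{walls} (2). Moreover $k\in IW_JI$, so $\g\in IW_JxI$. Let $X$ be the set of shortest elements among those $w\in W_Jx$ for which $IwI$ meets the conjugacy class of $\g$.

Let $w\in X$ and $s\in J$, with $sws\ne w$ and $\ell(sws)\le\ell(w)$. We claim that $sws\in X$. By the exchange condition, $sw<w$ or $ws<w$. The two cases are symmetric, so assume the first. Then $IwI=IsI\cdot IswI$, and interchanging the two factors conjugates $\g$ into $IswI\cdot IsI\subset IswsI\cup IswI$. Since $sw\in W_Jx$ is shorter than $w$, the claim follows.

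By Theorem \ref{GP} with $\phi=\mathrm{Int}(x)$, some $w\in X$ has minimal length among its $W_J$-conjugates. It has axis $L$, so it is minimal by Lemma \ref{walls} (2).
\end{proof}

\section{Comparing straight classes over $F$ and over $\brF$}

\subsection{The invariants}\label{invariants}
Write $W=Y\rtimes W_0$, with $Y$ the translation subgroup. For $w\in W\th$, choose $n$ such that $\th^n$ is trivial on $W$ and $w^n=t^\lambda\th^n$ with $\lambda\in Y$, and put $\nu_w=\lambda/n\in Y_\BQ$. The Kottwitz point and the Newton point of $w$ form the pair
$$\pi(w)=(\k(w),W_0\nu_w)\in\Omega/(1-\th)\Omega\times Y_\BQ/W_0.$$

Put $\brW^\natural=\brW(\Omega)$ and $\brG^\natural=\k\inv(\Omega)\supset G$. For $\g\in\brG\th$ such that $\mathbf v(\g)$ exists, define
$$f(\g)=(\k(\g),\mathbf v(\g))\in\br\Omega/(1-\th)\Omega\times\br V/\brW_0.$$
The map $f$ is invariant under conjugation by $\brG^\natural$. For $w\in\brW\th$ we write $f(w)=f(\dot w)=(\k(w),\brW_0v_w)$. If $w\in W\th$, the vector $v_w$ is the same whether it is computed on $\sA$ or on $\bsA$.

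\begin{lemma}\label{compare}
(1) A straight element of $W\th$ is straight in $\brW\th$.

(2) Two vectors of $V$ are $W_0$-conjugate if and only if they are $\brW_0$-conjugate.

(3) For $w,w'\in W\th$, we have $\pi(w)=\pi(w')$ if and only if $f(w)=f(w')$.
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{walls} (3) and (B3), because $\fka\subset\bfka$.

(2) Since $W_a\subset\brW_a$, the group $W_0$ acts on $V$ through elements of $\brW_0$. By (B3), a root hyperplane of $\br V$ either contains $V$ or meets it in a root hyperplane of $V$. So a closed Weyl chamber of $V$ lies in a closed Weyl chamber of $\br V$. These chambers are strict fundamental domains for $W_0$ and $\brW_0$, which gives (2).

(3) The action on $\sA$ and the map $\k$ give a $W_0$-equivariant injection $Y_\BQ\to V\times\Omega_\BQ$, where $W_0$ acts trivially on $\Omega_\BQ$. It sends $\nu_w$ to the pair formed by $v_w$ and the $\th$-average of $\k(w)$. This average depends only on $\k(w)$ modulo $(1-\th)\Omega$. Now apply (2).
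\end{proof}

\subsection{Injectivity}

\begin{theorem}\label{inject}
For every $\th$-stable subgroup $\G\subset\Omega$, the inclusion $W\subset\brW$ gives an injective map $$i: W\sslash_\th W(\G)\to\brW\sslash_\th\brW(\G).$$
\end{theorem}

\begin{proof}
The map is defined by Lemma \ref{compare} (1). Let $x,y\in W\th$ be straight and $\brW(\G)$-conjugate. Conjugation by $\G$ preserves straightness, so we may assume that they are $\brW_a$-conjugate. Then $yx\inv\in W\cap\brW_a=W_a$, and $v_y\in W_0v_x$ by Lemma \ref{compare} (2). By Lemma \ref{conj}, $x$ and $y$ are $W_a$-conjugate.
\end{proof}

This proof takes place in the apartments. So, as in \cite[Theorem 4.1]{HN}, it only requires $\th$ and $\s$ to commute on $\brW$.

If $\th=\s$, then $\th$ is trivial on $W$, and each conjugacy class of $W$ lies in one $W_a$-coset. Hence $W\sslash W=W\sslash W_a$ by Lemma \ref{conj}, and the case $\G=1$ is Theorem A.

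\section{The Newton strata}

\subsection{The general case}
We use a dot for the conjugation action. Following \cite{He18}, the Newton stratum of $\nu\in W\sslash_\th W$ is
$$G(\nu)=\bigcup_{w\text{ minimal},\ \pi(w)=\pi(\nu)}G\cdot IwI.$$
For $\br\nu\in\brW\sslash_\th\brW^\natural$, the set $\brG(\br\nu)^\natural$ of \cite{HN} is $\brG^\natural\cdot\brI y\brI$, with $y\in\br\nu$ straight. The following theorem is \cite[Theorem 5.2]{HN}. We prove it for every choice of $y$.

\begin{theorem}\label{main}
Let $\nu\in W\sslash_\th W$, and let $y$ be a straight element of $i(\nu)\in\brW\sslash_\th\brW^\natural$. Then
$$G(\nu)=\{\g\in G\th;\ f(\g)=f(y)\}=G\th\cap(\brG^\natural\cdot\brI y\brI).$$
\end{theorem}

\begin{proof}
Note that $f$ takes the value $f(y)$ on $\nu$. Let $\g\in G\th$. By Corollary \ref{cover}, $\g\in G\cdot IwI$ for some minimal $w$. For every such $w$ we have $f(\g)=f(w)$, by Proposition \ref{powers} (2). The first equality now follows from Lemma \ref{compare} (3).

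By Proposition \ref{powers} (1), $f$ equals $f(y)$ on $\brG^\natural\cdot\brI y\brI$. Conversely, let $\g\in G\th$ with $f(\g)=f(y)$. Conjugating by an element of $G$, we arrange that $\k(\g)=\k(y)$ in $\br\Omega$. Conjugating further by $G_1$, we take $\g=k\dot x$ with axis $L$, as in Proposition \ref{normal}. Then $x$ is straight in $\brW\th$ by Lemma \ref{compare} (1), and we have $y\in\brW_ax$ and $v_y\in\brW_0v_x$. Let $z\in\brW_a$ be given by Lemma \ref{conj} for $\brW$. Then $\delta=\dot z\dot y\dot z\inv$ is a lift of $x$.

Let $\brM$ be the centralizer of $v_x$, and let $\brK$ be the pointwise fixer of $L$ in $\brG_1$. It is a parahoric subgroup of $\brM$, contains $\br T_1$, and is normalized by $\delta$. We have
\[\tag{a} \g\in\brK\delta.\]
By (B4), $B=\brI\cap\brM$ is an Iwahori subgroup of $\brM$ contained in $\brK$. No wall parallel to $v_x$ separates $\bfka$ from $x\bfka$ or from $z\bfka$. So (B4) also gives $\delta B\delta\inv=B$ and $B\subset\dot z\brI\dot z\inv$.

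Conjugation by $\g$ induces a bijective endomorphism of the reductive quotient of $\brK$. By Theorem \ref{LS} it stabilizes a Borel subgroup. So, after conjugating by $\brK$, which preserves (a), we may assume that $\g$ normalizes $B$. Then $\g\delta\inv\in\brK$ normalizes $B$, and therefore lies in $B$. Hence $\dot z\inv\g\dot z\in\brI\dot y$.
\end{proof}

\subsection{The case $\th=\s$}
The following is Theorem B, that is, \cite[Theorem 5.3]{HN}. In its statement we regard $G(\nu)$ as a subset of $G$ again, and write $\cdot_\s$ for $\s$-conjugation.

\begin{theorem}\label{frob}
Let $\nu\in W\sslash W$, and let $\dot y$ be any lift of any straight element $y$ of $i(\nu)\in\brW\sslash_\s\brW_a$. Then
$$G(\nu)=G\cap(\brG_1\cdot_\s\dot y)=G\cap(\brG_1\cdot_\s\brI y\brI).$$
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it is enough to show that each $\g\in G(\nu)$ is $\brG_1$-conjugate to $\dot y$ in $\brG\s$. Since $(1-\s)\Omega=0$, we already have $\k(\g)=\k(y)$ in $\br\Omega$. So the previous proof reaches (a) using only conjugation by $G_1$. It remains to see that $\brK\delta$ is a single $\brK$-conjugacy class.

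This is Lang's theorem for $\brK$. Conjugation by $\delta$ defines a $\s$-semilinear automorphism of the parahoric group scheme of $\brK$, which is smooth with connected fibers. It therefore induces bijective endomorphisms with zero differential on the special fiber $\brK_0/\brK_1$ and on the vector groups $\brK_m/\brK_{m+1}$ for $m\ge1$, where $\brK=\brK_0\supset\brK_1\supset\cdots$ is the congruence filtration. By Theorem \ref{LS}, every element of $\brK_m\delta$ is $\brK_m$-conjugate into $\brK_{m+1}\delta$. The product of the successive conjugating elements converges, since $\brF$ is complete.
\end{proof}

\subsection{The Newton decomposition}
For any $\th$, we also recover \cite[Theorem A]{He18}.

\begin{corollary}
The strata $G(\nu)$, for $\nu\in W\sslash_\th W$, form a partition of $G\th$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, each stratum is a fiber of $f$ on $G\th$. By Proposition \ref{normal}, every value of $f$ on $G\th$ is taken at a straight element of $W\th$. Two straight elements with the same value lie in the same $W_a$-coset after conjugation by $\Omega$, and are then conjugate by Lemma \ref{compare} (2) and Lemma \ref{conj}.
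\end{proof}

\begin{thebibliography}{GHKR}

\bibitem[BPR]{BPR} U.~Baumgartner, J.~Parkinson and J.~Ramagge, \emph{Scale and tidy subgroups for Weyl-transitive automorphism groups of buildings}, arXiv:1710.07881.

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I, II}, Publ. Math. IH\'ES 41 (1972) and 60 (1984).

\bibitem[CN]{CN} C.~Cornut and M.-H.~Nicole, \emph{Cristaux et immeubles}, arXiv:1206.2963.

\bibitem[GKP]{GKP} M.~Geck, S.~Kim and G.~Pfeiffer, \emph{Minimal length elements in twisted conjugacy classes of finite Coxeter groups}, J. Algebra 229 (2000).

\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. 102 (1993).

\bibitem[GHKR]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \emph{Affine Deligne--Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010).

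\bibitem[HR]{HR} T.~Haines and S.~Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory 14 (2010).

\bibitem[He14]{He14} X.~He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).

\bibitem[He18]{He18} X.~He, \emph{Cocenters of $p$-adic groups, I: Newton decomposition}, Forum Math. Pi 6 (2018).

\bibitem[HN12]{HN12} X.~He and S.~Nie, \emph{Minimal length elements of finite Coxeter groups}, Duke Math. J. 161 (2012).

\bibitem[HN14]{HN14} X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014).

\bibitem[HN]{HN} X.~He and S.~Nie, \emph{A geometric interpretation of Newton strata}, arXiv:1810.07479.

\bibitem[Ko]{Ko} R.~Kottwitz, \emph{Isocrystals with additional structure I, II}, Compositio Math. 56 (1985) and 109 (1997).

\bibitem[Ma]{Ma} T.~Marquis, \emph{Conjugacy classes and straight elements in Coxeter groups}, arXiv:1310.1021.

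\bibitem[Ni]{Ni} S.~Nie, \emph{Fundamental elements of an affine Weyl group}, arXiv:1310.2229.

\bibitem[Ri]{Ri} T.~Richarz, \emph{On the Iwahori Weyl group}, Bull. Soc. Math. France 144 (2016).

\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[Ti]{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

\end{thebibliography}

\end{document}
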